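\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cd}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GBM}{G_{\mathrm{BM}}}
\DeclareMathOperator{\supp}{supp}

\title{Pricing Randomized Allocations:\\ The Sharp Constant and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items to a unit-demand consumer with arbitrarily correlated values. Briest, Chawla, Kleinberg and Weinberg showed that the worst-case ratio between the revenue of lottery pricing and that of item pricing is unbounded if the consumer may buy one lottery, and $\Theta(\log n)$ if she may buy any number. We prove that the second ratio is $\frac12\ln n+O(\ln\ln n)$, which determines its leading constant. We also show that this holds when the seller only has to guard against purchases of at most $k=n$ lotteries. More precisely, there is a sharp threshold $k_n$ between $n/7$ and $(1-\Omega(1))n$. Above it the ratio is $(\frac12+o(1))\ln n$. Below it, for all $k\ge2$, the ratio is $2^{\Theta(n)}$, and we determine it up to a polynomial factor in terms of a packing number. Two purchases make the gap finite even for arbitrary monotone valuations, which answers a question of Assadi, Kher, Li and Schvartzman. The upper bounds use a rounding scheme that draws item prices independently from an ellipsoidal approximation of the menu.
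\end{abstract}

\section{Introduction}

A seller with several items can earn more by pricing probability distributions over items, or \emph{lotteries}, than by pricing the items themselves. How much more depends on the consumer's freedom to combine offers. Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW} studied the two extremes for a unit-demand consumer and $n$ items. If she may buy only one lottery, the gap between lottery pricing and item pricing is unbounded. In their \emph{buy-many model} she may buy as many as she likes, and the gap is $\Theta(\log n)$. Assadi, Kher, Li and Schvartzman~\cite{AKLS} later introduced the intermediate \emph{buy-$k$ model}, in which the consumer must prefer her own lottery to every combination of at most $k$ offers.

An example shows what is at stake when $k$ is limited. Suppose that a consumer values each item of a set $S$ at $V$ and all other items at $0$, and that every cheap lottery on the menu misses $S$ with probability at least $b$. Then $k$ cheap lotteries leave her empty-handed with probability at least $b^k$. She will pay $b^kV$ for a lottery that is certain to hit $S$, however cheap the alternatives are. For constant $b<1$ the seller can do this for exponentially many sets $S$, each at its own scale of values. The number of sets therefore competes with the factor $b^k$. We will see that this competition is the only source of superpolynomial gaps once $k\ge2$.

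\paragraph{Our contributions.}
We address two questions.
\begin{enumerate}
\item What is the true size of the gap in the buy-many model?
\item How many purchases are needed to make the gap finite, and how many to bring it down to its buy-many value?
\end{enumerate}
The answer to the first is $(\frac12+o(1))\ln n$ (Theorems~\ref{t:upper} and~\ref{t:lower}). For the second, let $G(n,k)$ be the gap in the buy-$k$ model. We find a threshold $k_n$, with $n/7\le k_n\le(1-\Omega(1))n$, such that for every fixed $c\in(0,1)$
\[
G(n,k)=\begin{cases}
2^{\Theta(n)} & \text{if } 2\le k\le(1-c)k_n,\\[2pt]
\frac12\ln n+O(\ln\ln n) & \text{if } k\ge(1+c)k_n,\text{ in particular if }k\ge n
\end{cases}
\]
(Theorem~\ref{t:threshold}). For all $2\le k\le n$ we determine $G(n,k)$ up to a factor $O(n^3)$ in terms of a packing number, and it is $2^{n-o(n)}$ when $k=o(n)$ (Theorem~\ref{t:buyk}). For arbitrary monotone valuations, the buy-$2$ revenue is within a function of $n$ of the revenue from selling the grand bundle (Theorem~\ref{t:general}).

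The upper bounds split the consumers in two. Those who pay a tiny fraction of their value are handled by counting. The key point is that a consumer can buy a cheap lottery \emph{in addition to} her own, which essentially reduces the count to the example above. For the other consumers we round the menu to item prices. Earlier rounding schemes scale one price vector, which approximates the menu only within a factor of $n$ or more. We use a Euclidean approximation, which is accurate within about $\sqrt n$, and simulate it by independent random prices. This gives the constant $\frac12$.

Two quantities remain undetermined. The second-order term in the buy-many gap lies between $-O(1)$ and $O(\ln\ln n)$, and we do not know the asymptotic value of $k_n/n$.

\paragraph{Related work.}
Hart and Nisan~\cite{HN} showed that the buy-one gap is unbounded already for two items. Chawla, Teng and Tzamos~\cite{CTT19} extended the $O(\log n)$ buy-many bound to all monotone valuations. For consumers who buy adaptively they obtain $2\ln(2n)$, and tuning their parameters gives $(1+o(1))\ln n$. This is the best earlier constant we know of, and our bounds cover adaptive consumers too. An extension to several buyers appears in~\cite{CRTT}.

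Assadi et al.~\cite{AKLS} compare buy-$k$ revenue with grand bundle pricing. For $k\ge n$ they bound the gap by $O(n^2)$ for additive valuations and by $O(n^22^n)$ for monotone ones. For $k\le n^{1/2-\eps}$ they prove a lower bound of $\exp(\Omega(n^\eps))$ for additive valuations, using cover-free families. They ask for which $n$ and $k$ the gap is finite, and leave $1<k<n$ open.

We use several known ideas. The conversion of lost utility into revenue by random scaling is from~\cite{CTT19}, which builds on~\cite{BCKW}. Grouping consumers by price and comparing each with cheaper lotteries follows~\cite{HN,PSW,AKLS}. That consumers with relatively small payments contribute little in the buy-many model was observed in~\cite{CTT20}. Ellipsoids were used to approximate set functions in~\cite{GHIM}, our selection lemma is a diagonal version of the online coreset of Woodruff and Yasuda~\cite{WY}, and exponential variables are a standard way to turn sums into maxima~\cite{Andoni}. The packing bounds adapt the Gilbert--Varshamov and Elias--Bassalygo arguments~\cite{vL} and Alon's powering trick~\cite{Alon}. Both lower bounds refine constructions from~\cite{BCKW}.

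\section{Preliminaries}

There are $n\ge2$ items. A consumer type is a vector $v\in\R_+^n$ drawn from a distribution $\cd$. We write $\|v\|=\max_i v_i$, and $(v-\sigma)^+$ for the vector with entries $\max\{v_i-\sigma,0\}$. A \emph{lottery} $(\phi,p)$ has price $p\ge0$ and yields item $i$ with probability $\phi_i$, where $\sum_i\phi_i\le1$. With the remaining probability it yields nothing, which has value $0$. Let $\phi(S)=\sum_{i\in S}\phi_i$. A \emph{bundle} is a finite multiset of lotteries, drawn independently. Its utility is the expected value of the best item received minus the total price. As in~\cite{BCKW}, ties are broken in favor of the seller.

Let $r^*=r^*(\cd)$ be the supremum of the revenues of item pricings, which we assume positive and finite. Giving all items the same price $y$ shows that
\begin{equation}\label{e:uniform}
y\Pr[\|v\|\ge y]\le r^*\qquad\text{for all }y>0.
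\end{equation}

\paragraph{The Buy-Many Model.}
The seller posts a set of lotteries and the consumer buys a bundle of maximum utility. Let $\GBM(n)$ be the supremum, over distributions and menus, of the expected payment divided by $r^*$.

\paragraph{The Buy-$k$ Model.}
Let $k\in\{1,2,\dots,\infty\}$. A \emph{buy-$k$ system} measurably assigns a lottery $(\phi^v,p^v)$ to each type $v$, so that $v$ weakly prefers it to every bundle of at most $k$ lotteries of the system, including the empty bundle. Its revenue is $\E[p^v]$. Let $G(n,k)$ be the supremum of $\E[p^v]/r^*$ over distributions and buy-$k$ systems. It is nonincreasing in $k$.

We have $\GBM(n)\le G(n,\infty)$. Indeed, given a menu, assign to each type the lottery that yields her favorite item among those drawn from her chosen bundle, at that bundle's price. A bundle of these new lotteries is worth no more to any type than the union of the underlying bundles, and it costs the same. So this is a buy-$\infty$ system with the same revenue. Using expected prices, the same argument applies to consumers who buy adaptively.

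We will use one consequence of the definition repeatedly. Let $k\ge2$, and suppose that the lottery assigned to $v$ yields value at most $\sigma$ with probability at least $\eta$. Then every lottery $(\phi',p')$ of the system satisfies
\begin{equation}\label{e:marginal}
\eta\;\phi'\cdot(v-\sigma)^+\le p',
\end{equation}
since otherwise $v$ would gain by buying it together with her own.

\section{The Buy-$k$ Model}

We begin by showing that the example in the introduction governs the gap up to polynomial factors. For $0<b\le1$, let $P(n,b)$ be the largest length of a sequence $\psi^1,\psi^2,\dots$ of probability distributions on $[n]$ such that
\[
\psi^i(\supp\psi^j)\le1-b\qquad\text{for all }i<j.
\]
Define $W(n,k)=\sup_b\, b^kP(n,b)$. Taking $b=1$ shows that $W(n,k)\ge n$. The following estimates, in which $h$ is the binary entropy, are proved in Appendix~\ref{a:packing}.

\begin{lemma}\label{l:packing}
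There are absolute constants $a_0,c_0>0$ such that the following hold for $0<b<1$. In (iii) and (iv), $n$ exceeds an absolute constant.
\begin{enumerate}
\item[(i)] $P(n,b)\le2^n$ and $P(n,b)\le n\,b^{-n^2}$.
\item[(ii)] If $b\le1/2$, then $P(n,b)\ge2^{(1-h(b))n}/(n+1)$.
\item[(iii)] If $b\ge1-a_0$, then $P(n,b)\le n^3b^{-n/10}$.
\item[(iv)] $P(n,b)\le n^3b^{-(1-c_0)n}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{t:buyk}
For $2\le k\le n$,
\[
\frac{W(n,k)}{2n}\le G(n,k)\le O(n^2)\,W(n,k).
\]
Moreover, $G(n,k)=O(2^n\log n)$ for all $k\ge2$, and $G(n,k)=2^{n-o(n)}$ if $2\le k=o(n)$.
\end{theorem}

\subsection{Upper Bound}

Fix a buy-$k$ system. For $\eps\in\{\frac12,\frac14,\frac18,\dots\}$, let \emph{class $\eps$} consist of the types with $\eps\|v\|<p^v\le2\eps\|v\|$. Since $p^v\le\|v\|$, every type with a positive payment is in some class.

\begin{lemma}\label{l:class}
For $2\le k<\infty$, the revenue from class $\eps$ is at most
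\[
O\Big(\eps\log\frac{kn}{\eps}\Big)\Big(n\log\frac n\eps+P\big(n,(\eps/4)^{1/k}\big)\Big)\,r^*.
\]
\end{lemma}

\begin{proof}
Divide the class into groups according to the interval $[2^s,2^{s+1})$, $s\in\mathbb Z$, that contains the payment. Types in group $s$ have $\|v\|\ge2^s/(2\eps)$, so by~\eqref{e:uniform} each group contributes at most $4\eps r^*$. It remains to bound the number of nonempty groups.

Put $\eta=\eps/(4k)$ and $\rho=\eta/(8n)$. Given $N$ nonempty groups, choose a type from each, sort them by payment, and keep every $(\lceil\log_2(1/\rho)\rceil+1)$-th one. This leaves $M\ge N/O(\log(1/\rho))$ types, with lotteries $(\phi^1,p_1),\dots,(\phi^M,p_M)$ such that $p_i\le\rho p_j$ for $i<j$. We bound $M$.

Let $v$ be the $j$-th type. Let $\sigma\ge0$ be the least number such that $\phi^j$ yields value at most $\sigma$ with probability at least $\eta$, and let $z=(v-\sigma)^+$. By~\eqref{e:marginal},
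\begin{equation}\label{e:cheap}
\phi^i\cdot z\le p_i/\eta\le p_j/(8n)\qquad\text{for all }i<j.
\end{equation}

\textbf{Case (1):} $\phi^j\cdot z\ge p_j/4$. Some item $l$ has $\phi^j_lz_l\ge p_j/(4n)$. As $z_l\le\|v\|<p_j/\eps$, we get $\phi^j_l>\eps/(4n)$. By~\eqref{e:cheap}, also $\phi^j_l\ge2\phi^i_l$ for all $i<j$. A given item $l$ can play this role at most $\log_2(8n/\eps)$ times. Hence at most $n\log_2(8n/\eps)$ indices fall under this case.

\textbf{Case (2):} $\phi^j\cdot z<p_j/4$. The utility of $v$ is then less than $\sigma-\frac34p_j$, so $\sigma>0$. Let $S_j=\{l:v_l\ge\sigma\}$. By the minimality of $\sigma$ we have $\phi^j(S_j)>1-\eta$. For $i<j$, buying $k$ copies of lottery $i$ costs at most $p_j/4$ and is not profitable, so
\[
\sigma\big(1-(1-\phi^i(S_j))^k\big)-\tfrac14p_j<\sigma-\tfrac34p_j.
\]
Since $\sigma\le\|v\|<p_j/\eps$, this gives $(1-\phi^i(S_j))^k>\eps/2$.

Let $\psi^j$ be $\phi^j$ conditioned on $S_j$. If $i<j$ both fall under Case (2), then $\psi^i(S_j)\le\phi^i(S_j)+\eta$, and so
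\[
(1-\psi^i(S_j))^k\ge\eps/2-k\eta=\eps/4.
\]
As $\supp\psi^j\subseteq S_j$, at most $P(n,(\eps/4)^{1/k})$ indices fall under this case.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:buyk}]
Sum Lemma~\ref{l:class} over $\eps=2^{-i}$, $i\ge1$. For $k\le n$ we have $\log(kn/\eps)=O(i+\log n)$ and
\[
\eps\,P\big(n,(\eps/4)^{1/k}\big)\le\min\{4W(n,k),\,2^{n-i}\}.
\]
The terms not involving $P$ sum to $O(n\log^2n)r^*$. Using the first entry of the minimum for $i\le n$ and the second for $i>n$ gives $O(n^2)W(n,k)r^*$ in total. Using the second entry throughout, with $k=2$, gives $G(n,k)\le G(n,2)=O(2^n\log n)$.
\end{proof}

\subsection{A Lower Bound}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:buyk}]
Let $\psi^1,\dots,\psi^M$ attain $P(n,b)$, and put $V_j=(2/b^k)^j$. Type $j$ has probability $1/V_j$, and values the items of $\supp\psi^j$ at $V_j$ and the others at $0$. She is assigned $\psi^j$ at price $b^kV_j$, which gives her utility $(1-b^k)V_j$. The remaining probability goes to the zero type, who receives and pays nothing.

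Lotteries with index above $j$ cost at least $2V_j$, and adding lotteries to her own cannot raise her value. A bundle of at most $k$ lotteries with index below $j$ misses $\supp\psi^j$ with probability at least $b^k$. So this is a buy-$k$ system, and its revenue is $Mb^k$.

An item priced at $y$ is sold with probability at most $\sum_{j:V_j\ge y}1/V_j\le2/y$. Thus $r^*\le2n$, and $G(n,k)\ge W(n,k)/(2n)$. If $k=o(n)$, then Lemma~\ref{l:packing}(ii) with $b=k/n$ gives $W(n,k)\ge2^{n-o(n)}$.
\end{proof}

\subsection{Beyond Unit Demand}

In this subsection only, a type is any monotone function $v:2^{[n]}\to\R_+$ with $v(\emptyset)=0$. A lottery draws a set of items, and a bundle yields the union of the sets drawn.

\begin{theorem}\label{t:general}
For every distribution of monotone valuations, the revenue of a buy-$2$ system is at most $O(n2^{2^n})$ times the optimal revenue from pricing the grand bundle.
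\end{theorem}

\begin{proof}
Set $\|v\|=v([n])$, so that~\eqref{e:uniform} holds with the grand bundle revenue in place of $r^*$. Form classes and groups, and extract a sequence of types from class $\eps$, as in the first two paragraphs of the proof of Lemma~\ref{l:class}. This time use $\eta=2^{-n-3}\eps$ and $\rho=\eta^2/4$.

Let $\mathcal F_j$ be the family of sets that $\phi^j$ draws with probability at least $\eta$. The draw lies outside $\mathcal F_j$ with probability at most $\eps/8$. Suppose that $\mathcal F_i=\mathcal F_j$ for some $i<j$, and let $v$ be the $j$-th type. She does not want lottery $i$ in addition to her own, so all $T,T'\in\mathcal F_j$ satisfy
\[
v(T')-v(T)\le v(T\cup T')-v(T)\le p_i/\eta^2\le p_j/4.
\]
Her values for the two lotteries therefore differ by at most $p_j/4+\eps\|v\|/4\le p_j/2<p_j-p_i$. She would prefer lottery $i$, a contradiction.

So the families are distinct and $M\le2^{2^n}$. Class $\eps$ contributes at most $O(\eps(n+\log(1/\eps)))2^{2^n}$ times the grand bundle revenue, and summing over $\eps$ finishes the proof.
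\end{proof}

\section{The Buy-Many Model}

We return to unit-demand consumers. Section~\ref{s:upper} proves the upper bound in a form that tolerates a limit on the number of purchases, Section~\ref{s:lower} gives the matching instance, and Section~\ref{s:threshold} locates the threshold.

\subsection{Upper Bound}\label{s:upper}

\begin{theorem}\label{t:upper}
$\GBM(n)\le G(n,\infty)\le\frac12\ln n+O(\ln\ln n)$.
\end{theorem}

The rounding scheme summarizes the menu by a few of its lotteries, chosen in order of price. This is done by the following lemma, proved in Appendix~\ref{a:select}.

\begin{lemma}\label{l:select}
There is an absolute constant $C_1$ with the following property. Let $0<\gamma\le1/2$ and $\Phi_1,\dots,\Phi_r\subseteq[0,1]^D$. There are multisets $J_s$ of elements of $\Phi_s$, of total size at most $C_1D\ln(D/\gamma)$, such that for all $s$, $\phi\in\Phi_s$ and $w\in[0,1]^D$,
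\[
(\phi\cdot w)^2\le\gamma+\sum_{s'\le s}\ \sum_{\psi\in J_{s'}}\ \sum_{l=1}^D\psi_l^2w_l^2.
\]
\end{lemma}

Let $\Lambda$ be a nonempty set of lotteries with prices in some interval $[1/T,T]$. For $t\in\R_+^n$ define
\[
\Gamma(t)=\sup_{(\phi,p)\in\Lambda}\ \sum_{i=1}^n\phi_i\min\{t_i/p,1\}.
\]
This function is continuous and nondecreasing. The cap at $1$ ensures that a large value of $\Gamma$ is witnessed by a lottery that is both cheap and reasonably likely to succeed. The next lemma says that item pricing can collect, as revenue, the length of the interval of levels $\sigma$ on which $\Gamma((v-\sigma)^+)$ is neither too small nor too large.

\begin{lemma}\label{l:round}
Let $0<\delta,\theta\le1/2$ and $0<\alpha_0<\alpha_1$. Put $m=C_1n\ln(2n/\theta^2)$ and $\xi=\delta\theta/\sqrt{8m}$. Let
\[
I(v)=\Big\{\sigma\ge0:\ \Gamma\big((v-\sigma)^+/\alpha_0\big)\ge\theta\ \text{ and }\ \Gamma\big((v-\sigma)^+/\alpha_1\big)\le\xi\Big\},
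\]
and let $|I(v)|$ be its length. Then $(1-2\delta)\,\E|I(v)|\le\ln(\alpha_1/\alpha_0)\,r^*$.
\end{lemma}

\begin{proof}
Round each price $p$ down to a power of two $\hat p$. There are finitely many rounded prices. Let $\Phi_s$ consist of the probability vectors of the lotteries with the $s$-th smallest one. Apply Lemma~\ref{l:select} with $\gamma=\theta^2/2$, and let $J$ be the resulting multiset of at most $m$ pairs $(\psi,\hat p)$. Define
\[
Q_i(y)=\sum_{(\psi,\hat p)\in J}\psi_i^2\min\{y/\hat p,1\}^2,\qquad Q(t)=\sum_{i=1}^nQ_i(t_i).
\]
We claim that
\begin{equation}\label{e:sandwich}
\Gamma(t)^2-\theta^2/2\le Q(t)\le4m\,\Gamma(t)^2.
\end{equation}
For the first inequality, take $(\phi,p)\in\Lambda$ and apply Lemma~\ref{l:select} with $w_i=\min\{t_i/\hat p,1\}\ge\min\{t_i/p,1\}$. Every selected lottery on the right-hand side of that lemma has rounded price at most $\hat p$, so the triple sum is at most $Q(t)$. For the second inequality, each member of $J$ contributes at most $(\sum_i\psi_i\min\{t_i/\hat p,1\})^2\le(2\Gamma(t))^2$.

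Put $\tau=\delta\theta^2/2$. The item prices are chosen as follows.
\begin{itemize}
\item[(1)] Draw independent exponential variables $X_1,\dots,X_n$ of mean $1$, and give item $i$ the base price $\pi_i=\inf\{y\ge0:Q_i(y)>\tau X_i\}$, which may be infinite.
\item[(2)] Draw $\alpha\in[\alpha_0,\alpha_1]$ with density $1/(\alpha\ln(\alpha_1/\alpha_0))$, and price item $i$ at $\alpha\pi_i$.
\end{itemize}
The utility of type $v$ is $U(\alpha)=\max\{0,\max_i(v_i-\alpha\pi_i)\}$. For fixed $\pi$ this is piecewise linear in $\alpha$, and away from the breakpoints her payment is $-\alpha U'(\alpha)$. So her expected payment is
\[
\frac{\E_\pi[U(\alpha_0)-U(\alpha_1)]}{\ln(\alpha_1/\alpha_0)}.
\]
Each $Q_i$ is continuous and nondecreasing with $Q_i(0)=0$, so $\Pr[\pi_i<y]=1-e^{-Q_i(y)/\tau}$ for $y\ge0$. By independence, $\Pr[U(\alpha)\le\sigma]=\exp(-Q((v-\sigma)^+/\alpha)/\tau)$ for $\sigma\ge0$. Therefore
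\[
\E_\pi[U(\alpha_0)-U(\alpha_1)]=\int_0^\infty\Big(e^{-Q((v-\sigma)^+/\alpha_1)/\tau}-e^{-Q((v-\sigma)^+/\alpha_0)/\tau}\Big)\,d\sigma.
\]
The integrand is nonnegative. On $I(v)$ it is at least $e^{-\delta}-e^{-1/\delta}\ge1-2\delta$, by~\eqref{e:sandwich}. Now average over $v$, and note that no item pricing earns more than $r^*$.
\end{proof}

\begin{lemma}\label{l:ordinary}
Fix $A\ge1$, let $n$ be sufficiently large, and let $k\ge\sqrt n\,\ln^4n$. In any buy-$k$ system, the revenue from the types with $\|v\|\le n^Ap^v$ is at most $\big(\frac12\ln n+O_A(\ln\ln n)\big)r^*$.
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to bound the revenue from those of these types whose payment lies in $[1/T,T]$, uniformly in $T$. Let $\Lambda$ be the set of their lotteries. Put $\delta=1/\ln n$, $H=n^A$ and $L=\ln(H/\delta)$. We apply Lemma~\ref{l:round} twice, both times with $\alpha_0=\delta$.
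\begin{itemize}
\item First take $\theta=\delta$, write $\xi_1$ for the resulting $\xi$, and take $\alpha_1=4L/\xi_1$. Call the resulting sets $I_1(v)$. Here $1/\xi_1=O(\sqrt n\,\ln^{5/2}n)$.
\item Then take $\theta=\delta/H$, write $\xi_2$ for the resulting $\xi$, and take $\alpha_1=2/\xi_2$. Call the resulting sets $I_2(v)$. Here $1/\xi_2$ is polynomial in $n$.
\end{itemize}
This gives
\begin{equation}\label{e:lengths}
\E|I_1(v)|\le\big(\tfrac12\ln n+O_A(\ln\ln n)\big)r^*,\qquad \E|I_2(v)|\le O_A(\ln n)\,r^*.
\end{equation}

Fix one of the types $v$ under consideration, with lottery $(\phi,p)$. Write $z_\sigma=(v-\sigma)^+$ and $x(\sigma)=\phi(\{i:v_i>\sigma\})$. Define three levels in $[0,\|v\|]$, the infima being over $\sigma\ge0$:
\[
\sigma_1=\inf\Big\{\sigma:\Gamma\Big(\frac{\xi_1z_\sigma}{4L}\Big)\le\xi_1\Big\},\qquad
\sigma_2=\inf\{\sigma:x(\sigma)<\delta\},\qquad
\sigma_3=\inf\{\sigma:x(\sigma)<\delta/H\}.
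\]

We first bound her value from above. Her own lottery shows that $\Gamma(z_\sigma/\delta)\ge x(\sigma+\delta p)$. Hence $I_1(v)$ contains every $\sigma$ with $\sigma_1<\sigma<\sigma_2-\delta p$. For $\sigma>\sigma_2$, inequality~\eqref{e:marginal} holds with $\eta=1/2$, so $\Gamma(z_\sigma/\alpha)\le2/\alpha$ for every $\alpha>0$. Hence $I_2(v)$ contains every $\sigma$ with $\sigma_2<\sigma<\sigma_3-\delta p$. Using $\|v\|\le Hp$, we obtain
\begin{equation}\label{e:value}
\phi\cdot v=\int_0^{\|v\|}x(\sigma)\,d\sigma\le\sigma_2+\delta(\sigma_3-\sigma_2)+\delta p\le\sigma_1+|I_1(v)|+\delta|I_2(v)|+3\delta p.
\end{equation}

Next we bound her utility from below. Let $0\le\sigma<\sigma_1$. Some $(\phi',p')\in\Lambda$ satisfies
\[
\sum_i\phi'_i\min\Big\{\frac{\xi_1(z_\sigma)_i}{4Lp'},\,1\Big\}>\xi_1.
\]
It follows that $a:=\phi'(\{i:v_i>\sigma\})>\xi_1$ and that $\phi'\cdot z_\sigma>4Lp'$. Suppose she buys $\lceil L/a\rceil\le2L/a$ copies of this lottery. That is allowed, since $2L/\xi_1=O_A(\sqrt n\,\ln^{7/2}n)\le k$. With probability at least $1-e^{-L}=1-\delta/H$, some copy yields value above $\sigma$. The first copy to do so has conditional expected value $\sigma+\phi'\cdot z_\sigma/a$. So the bundle has utility at least
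\[
\Big(1-\frac\delta H\Big)\Big(\sigma+\frac{4Lp'}a\Big)-\frac{2Lp'}a\ \ge\ \sigma-\frac{\delta\sigma}H\ \ge\ \sigma-\delta p.
\]
Letting $\sigma$ increase to $\sigma_1$ gives $\phi\cdot v-p\ge\sigma_1-\delta p$, which also holds trivially if $\sigma_1=0$. Together with~\eqref{e:value}, this yields
\[
(1-4\delta)\,p\le|I_1(v)|+\delta|I_2(v)|.
\]
Take expectations and use~\eqref{e:lengths} and $\delta=1/\ln n$.
\end{proof}

The types not covered by Lemma~\ref{l:ordinary} are handled by Lemma~\ref{l:class}.

\begin{proposition}\label{p:combine}
Fix $0<c\le1$. Suppose that $n/7\le\kappa\le n^2$ and that $P(n,b)\le n^3b^{-\kappa}$ for all $0<b<1$. Then $G(n,k)\le\frac12\ln n+O_c(\ln\ln n)$ for all $k\ge(1+c)\kappa$.
\end{proposition}

\begin{proof}
By monotonicity we may take $k=\lceil(1+c)\kappa\rceil$. Then $P(n,(\eps/4)^{1/k})\le n^3(4/\eps)^{1/(1+c)}$. By Lemma~\ref{l:class}, class $\eps$ contributes at most
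\[
O\big(n^3\eps^{c/(1+c)}\log^2(n/\eps)\big)\,r^*.
\]
If $A=A(c)$ is large enough, the classes with $\eps\le n^{-A}$ contribute at most $r^*$ in total. Every type in the other classes has $\|v\|\le n^Ap^v$, so Lemma~\ref{l:ordinary} applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Apply Proposition~\ref{p:combine} with $\kappa=n^2$ and $c=1$. Its hypothesis holds by Lemma~\ref{l:packing}(i).
\end{proof}

\subsection{A Lower Bound}\label{s:lower}

The instance of~\cite{BCKW}, built from curves over a finite field, gives the constant $\frac12$ once its parameters are chosen so that the seller extracts the whole surplus.

\begin{theorem}\label{t:lower}
$\GBM(n)\ge\frac12\ln n-O(1)$.
\end{theorem}

\begin{proof}
Let $n$ be large. Choose a prime $q$ with $\sqrt n/2\le q\le\sqrt n$ and put $R=\lfloor q/3\rfloor$. Identify $q^2$ of the items with $\mathbb F_q^2$. The other items are worthless to everyone. For each of the $q^4$ polynomials $f$ of degree at most $3$ over $\mathbb F_q$, let $S_f$ be its graph. Each graph has $q$ points, and two of them share at most $3$.

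Draw independent values $V_f\in\{1,\dots,R\}$ with $\Pr[V_f\ge y]=1/y$ for $y=1,\dots,R$. Type $f$ has probability $q^{-4}$, and values the items of $S_f$ at $V_f$ and the others at $0$. For each $f$, offer the uniform lottery on $S_f$ at price $V_f$.

To type $f$, her own lottery is worth exactly its price. Any other lottery is worth at most $3V_f/q\le1$, which is at most its price. So no way of buying lotteries, adaptive or not, gives her positive utility, and her own lottery is an optimal choice. The revenue is at least $q^{-4}\sum_fV_f$. This has mean at least $\ln R$ and variance at most $R^2/q^4$, so it exceeds $\ln R-1$ with probability $1-o(1)$.

Now consider an item pricing. Replace each price $y$ by $\min\{R+1,\max\{1,\lceil y\rceil\}\}$, and let $y_f$ be the least new price in $S_f$. Under the original prices, type $f$ pays at most $Z_f=y_f\mathbf 1[V_f\ge y_f]$. For a fixed vector of new prices, the $Z_f$ are independent, lie in $[0,R]$, and have mean at most $1$. By the Chernoff bound,
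\[
\Pr\Big[q^{-4}\sum_fZ_f\ge1+q^{-1/4}\Big]\le\exp\Big(-\frac{q^{7/2}}{3R}\Big)\le\exp(-q^{5/2}).
\]
There are $(R+1)^{q^2}$ vectors of new prices on $\mathbb F_q^2$, so $r^*\le1+q^{-1/4}$ with probability $1-o(1)$. Some instance therefore has gap at least $(\ln R-1)/(1+q^{-1/4})=\frac12\ln n-O(1)$.
\end{proof}

\subsection{The Threshold}\label{s:threshold}

Define
\[
k_n=\sup_{0<b<1}\frac{\ln\big(P(n,b)/n^3\big)}{\ln(1/b)},
\]
the least exponent for which $P(n,b)\le n^3b^{-k_n}$ holds for all $0<b<1$.

\begin{theorem}\label{t:threshold}
For large $n$ we have $n/7\le k_n\le(1-c_0)n$. For every fixed $c\in(0,1)$ and all large $n$:
\begin{enumerate}
\item[(a)] If $(1+c)k_n\le k\le\infty$, then $\frac12\ln n-O(1)\le G(n,k)\le\frac12\ln n+O_c(\ln\ln n)$. In particular, these bounds hold with absolute constants for all $k\ge n$.
\item[(b)] If $2\le k\le(1-c)k_n$, then $2^{\Omega_c(n)}\le G(n,k)\le O(2^n\log n)$.
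\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound on $k_n$ is Lemma~\ref{l:packing}(iv). For the lower bound, use Lemma~\ref{l:packing}(ii) with $b=1/16$. Since $h(1/16)<0.34$, it gives $k_n\ge0.165n-O(\log n)$.

Part (a) follows from Proposition~\ref{p:combine} with $\kappa=k_n$, together with Theorem~\ref{t:lower} and $G(n,k)\ge\GBM(n)$. For $k\ge n$, take $c=c_0$.

In (b) we may assume that $c\le1/2$. Choose $b<1$ with $P(n,b)\ge n^3b^{-(1-c/2)k_n}$. Since $(1-c/2)k_n\ge3n/28>n/10$, Lemma~\ref{l:packing}(iii) forces $b<1-a_0$. Hence
\[
W(n,k)\ge b^kP(n,b)\ge b^{-ck_n/2}\ge e^{a_0cn/14},
\]
and Theorem~\ref{t:buyk} gives both bounds.
\end{proof}

\appendix

\section{Selecting Lotteries}\label{a:select}

\begin{proof}[Proof of Lemma~\ref{l:select}]
Maintain the weights $d_l=\gamma/D+\sum_\psi\psi_l^2$, where the sum runs over the vectors selected so far. For $s=1,\dots,r$ in turn, as long as some $\phi\in\Phi_s$ has $\sum_l\phi_l^2/d_l>1$, add it to $J_s$ and update the weights.

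Each addition multiplies $\prod_ld_l$ by $\prod_l(1+\phi_l^2/d_l)>2$. After $m$ additions every $d_l$ is at most $\gamma/D+m$, so $2^m\le(1+mD/\gamma)^D$. This forces $m=O(D\ln(D/\gamma))$.

When stage $s$ ends, every $\phi\in\Phi_s$ has $\sum_l\phi_l^2/d_l\le1$. By the Cauchy--Schwarz inequality, $(\phi\cdot w)^2\le\sum_ld_lw_l^2$. The claim follows because $\sum_l(\gamma/D)w_l^2\le\gamma$.
\end{proof}

\section{Packing Distributions}\label{a:packing}

We prove Lemma~\ref{l:packing}. Write $a=1-b$, and let $\psi^1,\dots,\psi^M$ satisfy $\psi^i(\supp\psi^j)\le a$ for $i<j$.

\paragraph{Part (i).}
The supports are distinct, so $M\le2^n$. If $a\ge1/n$, then $2^n\le b^{-n^2}$. If $a<1/n$, each $\psi^i$ has a coordinate of mass greater than $a$. That coordinate lies in no later support, so $M\le n$.

\paragraph{Part (ii).}
Greedily choose sets of size $\lfloor n/2\rfloor$ at pairwise Hamming distance at least $bn$. There are at least $2^n/(n+1)$ candidates, and each choice eliminates at most $2^{h(b)n}$. Any two chosen sets satisfy $|S\setminus S'|\ge bn/2\ge b|S|$. Take the uniform distributions on these sets.

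\paragraph{Part (iii).}
Let $t=\lceil na^{3/2}\rceil$. The number of multisets of $t$ items is
\[
D=\binom{n+t-1}{t}\le\Big(\frac{e(n+t)}t\Big)^t\le(2ea^{-3/2})^t.
\]
Let $\mu^j\in[0,1]^D$ be the law of the multiset of $t$ independent draws from $\psi^j$. Let $w^j$ be the indicator of the multisets whose elements all lie in $\supp\psi^j$. Then $\mu^j\cdot w^j=1$, and $\mu^i\cdot w^j\le a^t$ for $i<j$.

Apply Lemma~\ref{l:select} with $\Phi_j=\{\mu^j\}$ and $\gamma=1/2$. It selects at most $m=C_2D^{7/6}$ vectors, for an absolute constant $C_2$. If some $J_j$ were empty, taking $w=w^j$ would give $1\le\frac12+ma^{2t}$. But
\[
ma^{2t}\le C_2\big((2e)^{7/6}a^{1/4}\big)^t<\tfrac12
\]
when $a\le a_0$ and $a_0$ is small enough. So every $J_j$ is nonempty, and $M\le C_2D^{7/6}$.

If $t=1$, then $D=n$ and $M\le n^3$. Otherwise $t\le2na^{3/2}$, and for small enough $a_0$
\[
\tfrac76\ln D\le\tfrac73\,na^{3/2}\ln(2ea^{-3/2})\le na/10.
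\]
Hence $M\le C_2e^{na/10}\le n^3b^{-n/10}$.

\paragraph{Part (iv).}
If $b\le0.4$, then $2^n\le b^{-0.8n}$. By (i) and (iii), we may therefore assume that $a_0\le a\le0.6$. Choose a constant $K\ge2$ so that $[n]$ has at most $e^{a_0n/2}$ subsets of size at most $n/K$. Call a coordinate $l$ \emph{heavy} for $j$ if $\psi^j_l>K/n$.

Suppose that the heavy coordinates of $j$ have total mass greater than $a$. Then they are not all contained in any one later support. Such indices thus have distinct sets of heavy coordinates, and there are at most $e^{a_0n/2}\le b^{-n/2}$ of them. Discard these indices. For every remaining $j$, the set
\[
B_j=\{l:1/(5n)\le\psi^j_l\le K/n\}
\]
has mass at least $0.4-0.2$, so $|B_j|\ge n/(5K)$.

Define the constant $\tau$ by $a_0/(50K\tau)=e^{10K+1}$, and put
\[
s=K\tau<0.01,\qquad t=\lfloor\tau n\rfloor,\qquad a'=a+3s,\qquad b'=1-a'\ge be^{-10s}.
\]
Let $\Delta$ be the simplex of probability distributions on $[n]$. For $T\subseteq B_j$ with $|T|=t$, let
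\[
R_{j,T}=\{x\in\Delta:\ x_l<a'\psi^j_l\text{ for }l\in T,\ \ x_l\ge a'\psi^j_l\text{ for }l\notin T\},
\]
and let $R_j$ be the union of these disjoint sets. We show that each $R_j$ is large and that few of them overlap.

Once the coordinates in $T$ are fixed, the excesses $x_l-a'\psi^j_l$ for $l\notin T$ range over all nonnegative vectors with a given sum, and this sum is at least $b'$. So the volume of $R_{j,T}$ relative to $\Delta$ is at least
\[
\frac{(n-1)!}{(n-t-1)!}\,(b')^{n-t-1}\prod_{l\in T}a'\psi^j_l\ \ge\ \Big(\frac n2\Big)^t(b')^n\Big(\frac{a_0}{5n}\Big)^t=\Big(\frac{a_0}{10}\Big)^t(b')^n.
\]
There are at least $(|B_j|/t)^t\ge(5K\tau)^{-t}$ choices of $T$. Thus the relative volume of $R_j$ is at least
\[
e^{(10K+1)t}\,b^ne^{-10K\tau n}\ \ge\ e^{-10K-1}e^{\tau n}b^n.
\]

Now suppose that an interior point $x$ of $\Delta$ lies in $N\ge1$ of the sets $R_j$. For these $j$, put $g^j_l=\min\{x_l,a'\psi^j_l\}$. Then $a'(1-s)\le\sum_lg^j_l\le a'$. Since $g^j_l/x_l\le1$, we have
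\[
\sum_l\frac{(g^j_l)^2}{x_l}\le a',\qquad\sum_l\frac{g^i_lg^j_l}{x_l}\le a'\psi^i(\supp\psi^j)\le a'a\quad\text{for }i<j.
\]
By the Cauchy--Schwarz inequality,
\[
\big(Na'(1-s)\big)^2\le\sum_l\frac{\big(\sum_jg^j_l\big)^2}{x_l}\le Na'+N^2a'a.
\]
As $a'(1-s)^2-a\ge3s-2sa'\ge s$, it follows that $N\le1/s$.

Comparing volumes, the number of remaining indices is at most $s^{-1}e^{10K+1}e^{-\tau n}b^{-n}$. This is $O(b^{-(1-\tau)n})$, because $b>1/e$. So (iv) holds with $c_0=\tau$. \qed

\end{document}
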